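# Exact Construction of Unitary Transformations with an Asymptotically Minimal Number of Two-body Interaction Layers

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two-qubit diagonal gates commute, so an Ising Hamiltonian can generate many of them together as one layer. We determine, to leading order, how many such layers must be interleaved with one-qubit gates to produce an arbitrary $n$-qubit unitary transformation exactly and without ancillas. On every connected coupling network with $m\gg n\log n$ couplings the answer is $(1+o(1))4^n/m$. For a fully coupled system it is $(2+o(1))4^n/n^2$, whereas earlier constructions give $O(4^n/n)$. The result meets the parameter-counting lower bound, including its constant. The target is first brought close to the identity at negligible cost. The remainder is then written exactly as an ordered product of Pauli rotations, arranged so that almost every coupling in almost every layer supplies a different rotation.

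## 1. Introduction

A quantum computation must finish before its register decoheres, so it matters how many elementary steps a unitary transformation takes. In coupled nuclear spins and trapped ions the natural entangling step is evolution under an Ising Hamiltonian. It acts on many pairs at once, and its couplings can be programmed by pulse shaping or refocusing (Grzesiak et al. 2020; Baßler et al. 2023). Miao (2000) decomposed an arbitrary unitary transformation exactly into one-qubit gates and the diagonal gates $\exp(-i\lambda\,2I_{az}I_{bz})$ that such a Hamiltonian generates. He gave no general bound on the length of the sequence.

Later work has mostly counted single gates, or layers of gates on disjoint pairs. Of order $4^n$ CNOT gates are necessary (Shende et al. 2004) and sufficient (Shende et al. 2006), and Krol & Al-Ars (2024) reached about $\frac{22}{48}4^n$. The ancilla-free depth on a fully coupled system is $\Theta(4^n/n)$ (Sun et al. 2023; see also Yuan et al. 2026). Yuan et al. (2022) obtained depth $O(4^n/n)$ on a path and $O(4^n)$ on a general network.

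Simultaneous gates on overlapping pairs can do much better for special targets. On a fully coupled system, a constant number of Ising layers gives any Clifford operation (Bravyi et al. 2022; Nemirovsky et al. 2025). For arbitrary targets, Martinez et al. (2016) and Goubault de Brugière et al. (2020) studied small systems with equal couplings numerically. The closest work is that of Zhou et al. (2026), who use independently adjustable couplings. They prove that eight layers suffice for three qubits, and that $4^{n-1}-2^n$ three-qubit layers suffice for $n$ qubits. The best general bound known to us in this model is the $O(4^n/n)$ inherited from ordinary depth. It exceeds the parameter count by a factor of order $n$.

In this paper the gap is closed. Let $G$ be a connected graph on $n$ qubits whose $m$ edges are the available couplings, and put $Z_a=2I_{az}$. A *layer* is a propagator

$$D=\prod_{ab\in G}\exp(-i\theta_{ab}Z_aZ_b),\qquad \theta_{ab}\in\mathbb R. \tag{1}$$

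The *cost* of $U$ is the least $L$ for which

$$U=K_LD_LK_{L-1}\cdots K_1D_1K_0 \tag{2}$$

up to a global phase, where each $K_j$ is a tensor product of one-qubit gates. No ancillas or measurements are allowed. Let $L(G)$ be the largest cost of any $U\in U(2^n)$. Throughout, $\log$ is to base 2 and all implied constants are absolute.

**Theorem.** *If $G$ is connected and $m\ge140\,n\log n$, then*

$$\frac{4^n-3n-1}{m+2n}\;\le\;L(G)\;\le\;\left[1+O\!\left(\frac{n\log n}{m}+\frac{\log^2n}{\sqrt n}\right)\right]\frac{4^n}{m}. \tag{3}$$

The lower bound is the usual parameter count. The upper bound is the new result.

Several classical ideas enter the proof. Firstly, products of rank-one phase gates go back to Knill (1995), and Clifford circuits were used to expose independent Pauli directions by Haferkamp et al. (2022). Secondly, our estimate for ordered products is related to the logarithmic bound for triangular truncation (Kwapień & Pełczyński 1970). Thirdly, the covering in Appendix B is in the spirit of finite-field difference families (Wilson 1972). Finally, the approximation step combines Lupanov's (1958) splitting of variables, the coin-weighing argument of Erdős & Rényi (1963), and the Fourier proof of Kronecker's theorem.

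## 2. The decomposition into layers

### 2.1 Notation and the lower bound

We may assume that $n$ is large, since the finitely many remaining graphs only affect the constants. The symbol $\|\cdot\|$ denotes the operator norm. A *label* $p\in\mathbb F_2^{2n}$ lists the $X$-part and the $Z$-part of a Hermitian Pauli string $P_p$. Clifford conjugation acts linearly on labels, and the signs it produces will be absorbed into rotation angles.

Four standard facts are used.

- **(F1)** Controlled-$Z$ gates on any set of edges can be merged into an adjacent layer, up to one-qubit gates. Likewise, CNOT gates along edges from one set of qubits to a disjoint set cost one layer.
- **(F2)** A Clifford operation is a product of $O(n^2)$ one-qubit and CNOT gates (Aaronson & Gottesman 2004). Each CNOT costs $O(n)$ by swapping along a path. Hence a Clifford operation or a Pauli rotation $e^{-i\theta P_p}$ costs $O(n^3)$, and a diagonal unitary on $s$ qubits costs $O(2^sn^3)$.
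- **(F3)** The gate $1+(e^{i\theta}-1)|0^n\rangle\langle0^n|$ has an exact ancilla-free circuit of $O(n^2)$ one-qubit and CNOT gates (Barenco et al. 1995). It therefore costs $O(n^3)$.
- **(F4)** Up to a phase, every state is obtained from $|0^n\rangle$ by one-qubit gates and $2n$ multiplexed rotations $\exp(-i\varphi(y)Z)$. Here $Z$ acts on a target qubit and $y\in\{0,1\}^s$ is the state of $s$ control qubits. There are two such rotations for each $s=0,\dots,n-1$ (Möttönen et al. 2005; Shende et al. 2006).

For the lower bound, write each one-qubit gate in Eq. (2) as a product of rotations about $z$, $y$ and $z$. The last rotation commutes with the following layer and can be absorbed into the next gate. This leaves $3n+L(m+2n)$ real parameters. By Sard's theorem the resulting transformations have measure zero in $PU(2^n)$ unless this number is at least $4^n-1$. Thus the left side of Eq. (3) bounds the cost of almost every $U$.

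The upper bound follows from two statements.

**Proposition 1.** *There is $\varepsilon_0=2^{-O(\sqrt n)}$ such that the cost of every unitary $W$ with $\|W-1\|\le\varepsilon_0$ is bounded by the right side of Eq. (3).*

**Proposition 2.** *For $0<\varepsilon<1$, every unitary is a product $U_1W$, where $\|W-1\|\le\varepsilon$ and $U_1$ has cost*

$$O\!\left(\log\frac2\varepsilon\cdot\frac{\log^2n}{n}\cdot\frac{4^n}{m}\right). \tag{4}$$

At $\varepsilon=\varepsilon_0$, Eq. (4) is $O(n^{-1/2}\log^2n)\,4^n/m$. Adding the two costs proves the Theorem.

### 2.2 Exact decomposition near the identity

Fix

$$T=n^4,\qquad \Delta=\lceil6\log n\rceil,\qquad \delta=\frac{\log^2n}{\sqrt n},\qquad d=\left\lceil\frac{48\ln n}{\delta}\right\rceil,\qquad k_0=\lceil14d\log n\rceil. \tag{5}$$

Then $k_0=O(\sqrt n)$, $\delta\le\frac12$ and $m\ge20n\Delta$.

Three lemmas are needed. The first says that one rotation about each Pauli string suffices near the identity, if the rotations are suitably ordered. It is proved in Appendix A.

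**Lemma 1.** *Let $\mathbb F_2^{2n}$ be partitioned into $A$ affine subspaces. Let $\tau:\mathbb F_2^{2n}\to\mathbb F_2^b$ be affine on each of them and take each value at most $B$ times. List the labels in any order along which $\tau$ is lexicographically nondecreasing, and put $M=2(bA^2+B)$. Then every unitary $W$ with $\|W-1\|\le1/(4M)$ equals $\prod_pe^{-i\theta_pP_p}$, taken in this order, for some real angles $\theta_p$.*

The second supplies a *run* of about $T$ layers that carries about $Tm$ different rotations. It is proved in Section 3.1.

**Lemma 2.** *There are $k_0$ qubits and an ordered set $E$ of distinct nonzero labels, acting trivially on those qubits, such that $Tm/2\le|E|\le Tm$ and*

$$|E|\ge Tm\left[1-O\!\left(\frac1{\sqrt n}+\frac{n\log n}{m}\right)\right]. \tag{6}$$

*For all real angles, the product $\prod_{p\in E}e^{-i\theta_pP_p}$ costs at most $T+O(n^3)$.*

The third covers a small binary space by linear images of $E$ with almost no waste. It is proved in Appendix B.

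**Lemma 3.** *Let $E$ be a nonempty set of nonzero vectors in a binary vector space $V$. Let $Q$ be the power of two with $|E|/\delta\le Q<2|E|/\delta$, and put $k=2d\log Q$. There are linear maps $\rho_1,\dots,\rho_J:V\to\mathbb F_2^k$ and a set $\Omega\subseteq\bigcup_j\rho_j(E)$ with $0\notin\Omega$, such that*

$$J\le\frac{2^k}{(1-\delta)|E|},\qquad |\Omega|\ge(1-n^{-6})2^k. \tag{7}$$

*Proof of Proposition 1.* Take $E$ from Lemma 2. Then $Q\le n^7$, so $k\le k_0$. Choose a register $\Gamma$ of $k$ qubits on which $E$ acts trivially. Write a label as $(u,x,z)$, where $u\in V=\mathbb F_2^{2(n-k)}$ describes the qubits outside $\Gamma$, and $x,z\in\mathbb F_2^k$ are the $X$-part and $Z$-part on $\Gamma$.

Apply Lemma 3 to $E\subset V$. For each $x\in\Omega$, fix $j_x$ and $p_x\in E$ with $\rho_{j_x}(p_x)=x$. Identify $V$ additively with the field of $4^{n-k}$ elements, and fix an injective linear map $\iota:\mathbb F_2^k\to V$.

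We move the run through the Pauli group with three families of Clifford operations.

(i) Each coordinate of $\rho_j(u)$ records whether $P_u$ anticommutes with some fixed string $P_{w_i}$, because the symplectic form is nondegenerate. For each $i$, apply $P_{w_i}$ controlled by qubit $i$ of $\Gamma$ in the $X$ basis. The product $\mathcal A_j$ of these gates acts as

$$(u,0,0)\mapsto(u,\rho_j(u),0).$$

(ii) For $v\in V$ and each $i$, apply the string with label $\iota(e_i)v$ controlled by qubit $i$ of $\Gamma$ in the $Z$ basis. The product $\mathcal B_v$ acts as

$$(u,x,z)\mapsto(u+\iota(x)v,\;x,\;z'),$$

where the value of $z'$ will not matter.

(iii) For $\mu\in\mathbb F_{2^k}$, let $N_\mu$ be the symmetric binary matrix of the form $(\xi,\xi')\mapsto\operatorname{Tr}(\mu\xi\xi')$ in a fixed basis. Controlled-$Z$ and phase gates on $\Gamma$ give an operation $\mathcal C_\mu$ that acts as

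$$(u,x,z)\mapsto(u,x,z+N_\mu x).$$

The trace form is nondegenerate, so $\mu\mapsto N_\mu x$ is a bijection onto $\mathbb F_2^k$ whenever $x\ne0$.

Conjugate the run by $\mathcal C_\mu\mathcal B_v\mathcal A_j$. By (F2) it still costs $T+O(n^3)$. If $j=j_x$, the rotation that had label $p_x$ now has label

$$(p_x+\iota(x)v,\;x,\;z). \tag{8}$$

For fixed $v$ and $x$, the component $z$ takes every value exactly once as $\mu$ varies.

Now define

$$\tau(u,x,z)=\begin{cases}\iota(x)^{-1}(u+p_x),&x\in\Omega,\\ u,&x\notin\Omega.\end{cases} \tag{9}$$

This map is affine on each of the $2^k$ affine subspaces on which $x$ is fixed. It takes each value $4^k$ times.

For each $v\in V$, form a block consisting of the $2^kJ$ conjugated runs with this $v$. By Eq. (8), the designated rotations in the block list every label with $\tau=v$ and $x\in\Omega$ exactly once. Set all other angles in these runs to zero. Complete the block with one separate rotation for each label with $\tau=v$ and $x\notin\Omega$.

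Multiplying the blocks in increasing order of $v$ gives a product of the kind in Lemma 1, with freely adjustable angles. The parameters are $A=2^k$, $B=4^k$ and $b\le2n$. The product therefore reaches every $W$ within distance

$$\varepsilon_0=\frac1{8(2n+1)4^k}=2^{-O(\sqrt n)}$$

of the identity.

There are $4^{n-k}2^kJ$ runs and at most $n^{-6}4^n$ separate rotations. By Eq. (7) and (F2), the total cost is at most

$$\frac{4^n\,[T+O(n^3)]}{(1-\delta)|E|}+O\!\left(\frac{4^n}{n^3}\right). \tag{10}$$

Substituting Eqs. (5) and (6), and using $m\le n^2$, gives the right side of Eq. (3). ∎

### 2.3 Reduction of an arbitrary transformation

This step needs states of only constant accuracy. They are prepared in Section 3.3.

**Lemma 4.** *Every unit vector is, up to a phase, within distance $1/8$ of a vector $S|0^n\rangle$, where $S$ is a unitary of cost $O(2^n\log^2n/(nm))$.*

*Proof of Proposition 2.* Put $N=2^n$ and use the potential

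$$f(W)=\operatorname{Tr}\,[(W-1)^\dagger(W-1)]=2N-2\operatorname{Re}\operatorname{Tr}W.$$

Start with $W$ equal to the target, so that $f\le4N$. Suppose that $a=\|W-1\|>\varepsilon$. Choose a unit eigenvector $\psi$ whose eigenvalue $e^{i\theta}$ satisfies $|e^{i\theta}-1|=a$, and let $\phi=S|0^n\rangle$ be its approximation from Lemma 4.

The expectations of $W-1$ in $\phi$ and $\psi$ differ by at most $2a/8$. Hence

$$|\langle\phi|W|\phi\rangle-e^{i\theta}|\le a/4.$$

Replace $W$ by

$$W'=\left[1+(e^{-i\theta}-1)|\phi\rangle\langle\phi|\right]W.$$

Then

$$\operatorname{Re}\operatorname{Tr}(W'-W)=\operatorname{Re}\left[(e^{-i\theta}-1)\langle\phi|W|\phi\rangle\right]\ge(1-\cos\theta)-\frac{a^2}4=\frac{a^2}4.$$

Since $f(W)\le Na^2$, it follows that

$$f(W')\le f(W)-\frac{a^2}2\le\left(1-\frac1{2N}\right)f(W). \tag{11}$$

After $\lceil2N\ln(4/\varepsilon^2)\rceil$ steps we have $f\le N\varepsilon^2$, unless the process has already stopped. Each further step lowers $f$ by more than $\varepsilon^2/2$, so there are at most $2N$ of them. Thus $\|W-1\|\le\varepsilon$ after $O(N\log(2/\varepsilon))$ steps.

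Each factor applied, and also its inverse, is a gate of type (F3) conjugated by $S$. It costs $O(2^n\log^2n/(nm))$. The product of the inverses is $U_1$, and Eq. (4) follows. ∎

## 3. Preparation of the building blocks on a coupling network

### 3.1 Runs of distinct Pauli rotations

*Proof of Lemma 2.* Delete the $k_0$ vertices of smallest degree, which removes at most $2mk_0/n$ edges. Then repeatedly delete any vertex whose current degree is below $\Delta$. The remaining graph $G'$ has minimum degree at least $\Delta$ and has

$$m'\ge m-2mk_0/n-n\Delta \tag{12}$$

edges. It need not be connected.

For $t=1,\dots,T$, choose independently a uniformly random subset of the edges of $G'$, with adjacency matrix $\Sigma_t$. Let $C_t$ consist of controlled-$Z$ gates on this subset, followed by a Hadamard gate on every vertex of $G'$. Put $F_1=1$ and $F_{t+1}=C_tF_t$. For arbitrary layers $D_t$ on $G'$,

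$$F_{T+1}^\dagger\,C_TD_T\cdots C_1D_1=(F_T^\dagger D_TF_T)\cdots(F_1^\dagger D_1F_1). \tag{13}$$

By (F1) and (F2), the left side costs at most $T+O(n^3)$. The right side is a product of $Tm'$ Pauli rotations with independent angles. Their generators are $F_t^\dagger Z_aZ_bF_t$, one for each time $t$ and edge $ab$.

Generators belonging to the same time have different labels. The generator of $ab$ at time $s$ can share its label with one at time $t>s$ only if conjugating $Z_aZ_b$ by $C_{t-1}\cdots C_s$ gives a string with zero $X$-part. Let $(x_j,z_j)$ be the label after $j$ of these conjugations. Then

$$x_{j+1}=z_j+\Sigma_{s+j}x_j,\qquad z_{j+1}=x_j.$$

Condition on the choices that determine $(x_j,z_j)$.

- If $x_j=0$, then $x_{j+1}=z_j\ne0$, because the label is nonzero.
- If $x_j\ne0$, choose a vertex $c$ in its support. The vector $\Sigma_{s+j}x_j$ is uniform on the image of the linear map $\Sigma\mapsto\Sigma x_j$. An edge $cc'$ contributes $e_{c'}+(x_j)_{c'}e_c$ to this image. These vectors are independent for different neighbours $c'$, so the image has dimension at least $\Delta$.

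In either case $\Pr(x_{j+1}=0)\le2^{-\Delta}\le n^{-6}$. A given generator therefore shares its label with a later one with probability at most $Tn^{-6}=n^{-2}$.

For some choice of the subsets, at least $(1-n^{-2})Tm'$ generators have no later repetition. Let $E$ be their labels, and set the other angles in Eq. (13) to zero. The bounds on $|E|$ follow from Eq. (12) and $m\ge20n\Delta$. ∎

### 3.2 Diagonal transformations

**Lemma 5.** *A diagonal unitary on any $s\ge n/2$ of the qubits costs $O(2^s\log n/m)$.*

*Proof.* By averaging, some set of $\lceil n/2\rceil$ vertices spans at least $m/5$ edges. Split it into two parts $I$ and $O$ with at least $m/10$ edges between them. Discard the vertices of $O$ that have fewer than $\Delta$ neighbours in $I$. At least $m/10-n\Delta\ge m/20$ edges between the parts remain.

For each remaining $b\in O$, choose binary vectors $w_{b,1},\dots,w_{b,T}$, supported on its neighbours in $I$, at pairwise Hamming distance at least three. A greedy choice succeeds: there are at least $n^6$ candidates, and each choice excludes at most $n^2$ of them.

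At step $t$, use one layer of CNOT gates to make each qubit $b$ hold $y_b+w_{b,t}\cdot y$, where $y$ is the input bit string. Then apply a layer of type (1). The edge $ab$ produces a rotation about the $Z$-string

$$e_b+e_a+w_{b,t}.$$

These strings are all different. Their part on $O$ determines $b$, and the distance condition then determines $t$ and $a$. One final CNOT layer restores the qubits. Thus $2T+1$ layers give arbitrary rotations about a set $E_1$ of at least $Tm/20$ nonzero $Z$-strings.

After conjugation by a qubit permutation, we may assume that the $s$ given qubits include $I\cup O$. For any $g\in GL_s(\mathbb F_2)$, conjugation by a CNOT circuit gives arbitrary rotations about $gE_1$ at cost $O(T)$.

Choose $\lceil6(\ln n)2^s/|E_1|\rceil$ matrices $g$ independently and uniformly. A fixed nonzero string lies in none of the sets $gE_1$ with probability at most $n^{-6}$. Some choice therefore misses at most $n^{-6}2^s$ strings, and we treat these separately by (F2).

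Every diagonal unitary is a product of commuting rotations about $Z$-strings. The total cost is

$$O\!\left(\frac{T\,2^s\log n}{|E_1|}+\frac{2^s}{n^3}\right)=O\!\left(\frac{2^s\log n}{m}\right).$$

This proves the lemma. ∎

### 3.3 Approximate states

Phases matter only modulo $2\pi$, so a table of phases can be approximated with far fewer angles than it has entries. The precise statement is proved in Appendix C.

**Lemma 6.** *For all sufficiently large $h$ and all $0<\gamma<1$, there are $r=O(2^h\log(h/\gamma)/h)$ functions $g_i:\{0,1\}^h\to\{\pm1\}$ with the following property. For every real function $\varphi$ on $\{0,1\}^h$ there are real numbers $t_i$ such that $\varphi(y)-\sum_it_ig_i(y)$ is within $\gamma$ of $2\pi\mathbb Z$ for every $y$.*

*Proof of Lemma 4.* Use (F4). The multiplexed rotations with $s<3n/4$ controls are implemented exactly by (F2), at total cost $O(2^{3n/4}n^3)$.

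For $s\ge3n/4$, put $h=\lfloor n/4\rfloor$ and $\gamma=1/(16n)$, so that $r=O(2^h\log n/n)$. Split the controls as $y=(y',y'')$ with $y'\in\{0,1\}^h$. Apply Lemma 6 separately for each $y''$, always with the same functions $g_i$. This approximates $\exp(-i\varphi(y)Z)$ to within $\gamma$ in operator norm by

$$\prod_{i=1}^r\exp[-ig_i(y')t_i(y'')Z]=\prod_{i=1}^r\Phi_i\exp[-it_i(y'')Z]\,\Phi_i. \tag{14}$$

Here $\Phi_i$ flips the target qubit when $g_i(y')=-1$.

After a Hadamard change of basis on the target, $\Phi_i$ is diagonal on $h+1$ qubits, so it costs $O(2^hn^3)$. The middle factor is diagonal on $s-h+1\ge n/2$ qubits, so Lemma 5 applies to it. The cost of Eq. (14) is therefore

$$r\cdot O\!\left(\frac{2^{s-h}\log n}{m}+2^hn^3\right)=O\!\left(\frac{2^s\log^2n}{nm}\right).$$

Summing over $s$ gives the stated cost. The total error is at most $2n\gamma=1/8$. ∎

## 4. Application to coupling networks and quantum algorithms

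### 4.1 Fully and partially coupled systems

For a fully coupled system, $m=n(n-1)/2$ and Eq. (3) becomes

$$L(K_n)=\left[2+O\!\left(\frac{\log^2n}{\sqrt n}\right)\right]\frac{4^n}{n^2}. \tag{15}$$

The layers here are the global tunable gates of Bravyi et al. (2022) and, for three qubits, the parallel-$ZZ$ layers of Zhou et al. (2026). Eq. (15) lowers the earlier bound by a factor of order $n$. A scheme whose steps consist of disjoint gates of bounded size cannot achieve this, because each such step has only $O(n)$ parameters.

More generally, a connected network of average degree $\bar d\gg\log n$ has

$$L(G)=(2+o(1))\frac{4^n}{n\bar d}.$$

To leading order, the diameter and the bottlenecks of the network play no role.

### 4.2 Phase oracles and initial states

The oracles of the Deutsch–Jozsa and Grover algorithms, written in phase form, are diagonal. Lemma 5 implements any such oracle exactly with $O(2^n\log n/m)$ layers. Combined with (F2) and (F4), it also prepares any initial state exactly with $O(2^n\log n/m)$ layers. For general diagonal unitaries and general states, the parameter count shows that these bounds are within a factor $O(\log n)$ of the minimum.

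### 4.3 Computation to fixed accuracy

By Proposition 2, every transformation of a fully coupled system can be approximated to any fixed operator-norm error with $O(4^n\log^2n/n^3)$ layers. Almost every transformation needs at least order $n/\log^2n$ times as many layers to be implemented exactly.

## 5. Discussion

For connected networks with $m\gg n\log n$, the parameter count gives the true worst-case number of Ising layers to leading order. The single circuit pattern of Eq. (2), with $(1+o(1))4^n/m$ layers, reaches every unitary transformation, including all degenerate ones. The question of whether a circuit pattern near the parameter count is surjective has also been raised for brick-wall circuits (Wierichs et al. 2025). The Theorem answers it asymptotically for the present architecture.

The result has three limitations. Firstly, it counts layers with freely programmable angles. It does not minimize their physical duration, the refocusing pulses inside them, or the number of individual two-qubit gates. Secondly, it is asymptotic and uses existence arguments, so no practical compiler or advantage for small registers is claimed. Thirdly, it does not determine the constant for networks with $m=O(n\log n)$. When the average degree is bounded, the $2n$ one-qubit parameters per layer also contribute at leading order.

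## Appendix A. Ordered products of Pauli rotations

We prove Lemma 1. For a Hermitian operator $H=\sum_p\theta_pP_p$, let $F(H)=\prod_pe^{-i\theta_pP_p}$ in the given order. The main step is the estimate

$$\|F(H)-1+iH\|\le M\|H\|^2\qquad\text{for }\|H\|\le1/M. \tag{A1}$$

Put

$$H_v=\sum_{\tau(p)=v}\theta_pP_p,\qquad a_v=\sum_{\tau(p)=v}|\theta_p|.$$

Since $\sum_p\theta_p^2=2^{-n}\operatorname{Tr}H^2\le\|H\|^2$, the Cauchy–Schwarz inequality gives

$$\sum_va_v^2\le B\|H\|^2\le1.$$

The product of the rotations with $\tau(p)=v$ differs from $1-iH_v$ by at most $e^{a_v}-1-a_v\le a_v^2$. Also $\|1-iH_v\|\le e^{a_v^2/2}$. Replacing these products one at a time gives

$$\Big\|F(H)-\prod_v(1-iH_v)\Big\|\le2B\|H\|^2. \tag{A2}$$

Let $\kappa(p,q)$ be the indicator of $\tau(p)<\tau(q)$. The term of order $j$ in $\prod_v(1-iH_v)$ is $(-i)^j$ times

$$\sum_{p_1,\dots,p_j}\kappa(p_1,p_2)\cdots\kappa(p_{j-1},p_j)\,(\theta_{p_1}P_{p_1})\cdots(\theta_{p_j}P_{p_j}). \tag{A3}$$

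Fix the part of the partition containing $p$, the part containing $q$, and the first position at which $\tau(p)$ and $\tau(q)$ differ. With these fixed, the pairs satisfying $\tau(p)<\tau(q)$ form an affine subspace or the empty set. The indicator of an affine subspace is an average of characters with signs. Consequently

$$\kappa(p,q)=\sum_{w,w'}c_{ww'}\chi_w(p)\chi_{w'}(q),\qquad\sum_{w,w'}|c_{ww'}|\le\Lambda:=bA^2, \tag{A4}$$

where the characters are defined by $P_wP_pP_w=\chi_w(p)P_p$.

Insert Eq. (A4) into Eq. (A3). A product of characters is a character, so each sum over $p_i$ becomes

$$\sum_p\chi_w(p)\theta_pP_p=P_wHP_w$$

for some $w$. This operator has norm $\|H\|$. Hence Eq. (A3) has norm at most $\Lambda^{j-1}\|H\|^j$. Because $\Lambda\|H\|\le\frac12$, the terms with $j\ge2$ contribute at most $2\Lambda\|H\|^2$. Together with Eq. (A2), this proves Eq. (A1).

Now put $\Psi(Y)=(Y^\dagger-Y)/(2i)$. By Eq. (A1),

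$$\|\Psi(F(H))-H\|\le M\|H\|^2.$$

Moreover $\|\Psi(W)\|\le\|W-1\|\le1/(4M)$. The continuous map

$$H\mapsto H-\Psi(F(H))+\Psi(W)$$

therefore sends the ball of Hermitian operators with $\|H\|\le1/(2M)$ into itself. Brouwer's theorem gives a fixed point, and at that point $\Psi(F(H))=\Psi(W)$.

Both $F(H)$ and $W$ are at distance less than one from the identity. A unitary $Y$ with this property is determined by $\Psi(Y)$, since

$$Y=[1-\Psi(Y)^2]^{1/2}-i\Psi(Y).$$

Hence $F(H)=W$. ∎

## Appendix B. Covering by linear images

We prove Lemma 3. Choose independent, uniformly random $\mathbb F_2$-linear maps $\alpha,\beta:V\to\mathbb F_Q$. Call $p\in E$ *good* if $\alpha(p)\ne0$ and no other $p'\in E$ with $\alpha(p')\ne0$ has

$$\beta(p')/\alpha(p')=\beta(p)/\alpha(p).$$

Two distinct nonzero binary vectors are linearly independent, so their images are independent and uniform. Thus $p$ fails to be good with probability at most $|E|/Q\le\delta$. Fix $\alpha$ and $\beta$ for which the set $E'$ of good vectors has size at least $(1-\delta)|E|$.

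Consider the set

$$C=\{\lambda(\alpha(p),\beta(p)):p\in E',\ \lambda\in\mathbb F_Q^*\}\subset\mathbb F_Q^2.$$

Each of its elements determines $p$ and $\lambda$ uniquely. Its density is therefore

$$(Q-1)|E'|/Q^2\ge\delta/8.$$

Both $C$ and its complement $\bar C$ are invariant under multiplication by nonzero scalars, and $0\notin C$.

Identify $\mathbb F_2^k$ with $(\mathbb F_Q^2)^d$. Let $\Omega$ consist of the vectors that have at least one of their $d$ components in $C$. Then $0\notin\Omega$, and the complement of $\Omega$ has density at most $e^{-\delta d/8}\le n^{-6}$.

For each choice of

$$i\in\{1,\dots,d\},\qquad\lambda\in\mathbb F_Q^*,\qquad y\in\bar C^{\,i-1},\qquad y'\in(\mathbb F_Q^2)^{d-i},$$

define the $\mathbb F_2$-linear map

$$\rho(p)=\big(\alpha(p)y,\ \lambda(\alpha(p),\beta(p)),\ \alpha(p)y'\big). \tag{B1}$$

Let $J$ be the number of these choices.

If $p\in E'$, the first component of $\rho(p)$ that lies in $C$ is the $i$th. Conversely, let $x\in\Omega$. Its first component in $C$ determines $i$, $\lambda$ and $p$. Dividing the other components by $\alpha(p)$ then determines admissible $y$ and $y'$.

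Thus Eq. (B1) gives a bijection from the pairs consisting of a choice $(i,\lambda,y,y')$ and a vector $p\in E'$ onto $\Omega$. In particular $J|E'|=|\Omega|\le2^k$, which proves Eq. (7). ∎

## Appendix C. Approximation of phase tables

We prove Lemma 6. Put

$$K=2^h,\qquad q_0=\left\lceil\frac{3h}{\sin^2(\gamma/2)}\right\rceil,\qquad q=q_0+h,\qquad r=\left\lceil\frac{8K\log(2q+1)}{h}\right\rceil.$$

Then $r=O(2^h\log(h/\gamma)/h)$.

We first find sign vectors $g_1,\dots,g_r\in\{\pm1\}^K$ such that no nonzero $w\in\mathbb Z^K$ with $\|w\|_\infty\le q$ is orthogonal to all of them. Choose the signs independently and uniformly. If $w$ has $s$ nonzero entries, the Littlewood–Offord inequality (Erdős 1945) gives

$$\Pr(w\cdot g_i=0)\le2^{-s}\binom{s}{\lfloor s/2\rfloor}\le\min\{1/2,\,s^{-1/2}\}.$$

Treating $s\le\sqrt K$ and $s>\sqrt K$ separately, the probability that some such $w$ is orthogonal to every $g_i$ is at most

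$$[K(2q+1)]^{\sqrt K}2^{-r}+(2q+1)^KK^{-r/4}. \tag{C1}$$

The second term is at most $(2q+1)^{-K}<\frac12$. The logarithm of the first is at most

$$\sqrt K\,\log(2q+1)\,\big(h+1-8\sqrt K/h\big),$$

which is below $-1$ for large $h$, uniformly in $\gamma$. Suitable sign vectors therefore exist.

Next define two nonnegative trigonometric polynomials,

$$f_1(x)=c\cos^{2q_0}(x/2),\qquad f_2(x)=\frac{\sin^{2h}(x/2)}{\sin^{2h}(\gamma/2)},$$

where $c$ is chosen so that $f_1$ has mean one. Their degrees are $q_0$ and $h$. We have $f_2(x)\ge1$ whenever $x$ is at distance at least $\gamma$ from $2\pi\mathbb Z$. The beta integral shows that the mean of $f_1f_2$ is

$$\frac1{\sin^{2h}(\gamma/2)}\prod_{j=0}^{h-1}\frac{j+1/2}{q_0+1+j}\le\left(\frac{h}{q_0\sin^2(\gamma/2)}\right)^h\le3^{-h}.$$

On the $K$-dimensional torus, consider

$$\Theta(x)=\Big[1-\sum_yf_2(x_y)\Big]\prod_yf_1(x_y). \tag{C2}$$

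Its constant Fourier coefficient is at least $1-K3^{-h}>0$. All of its frequencies satisfy $\|w\|_\infty\le q$.

Substitute $x=\varphi-\sum_it_ig_i$ and average over $t\in[0,2\pi]^r$. Every nonzero frequency averages to zero, because $w\cdot g_i$ is a nonzero integer for some $i$. The average of $\Theta$ is therefore positive, so $\Theta>0$ for some $t$.

At this point $\sum_yf_2(x_y)<1$. Every coordinate $x_y$ is consequently within $\gamma$ of $2\pi\mathbb Z$. ∎
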